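# A short proof of the birational superrigidity of general Fano complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pukhlikov proved that a general Fano complete intersection of index one, dimension $M\ge 7$ and codimension $k\le M-3$ is birationally superrigid if one of its equations has degree at least 4. We give a short proof that needs only the classical $4n^2$-inequality and an elementary dimension count. The same count removes the hypothesis $k\le M-3$, which settles the series $(2,\dots,2,4)$ in dimension at least 7.

## 1. Introduction

We work over $\mathbb C$. Let $V\subset\mathbb P^{M+k}$ be a smooth complete intersection of type $(d_1,\dots,d_k)$, where
$$k\ge 2,\qquad 2\le d_1\le\dots\le d_k,\qquad d_1+\dots+d_k=M+k .$$
Then $\dim V=M$, the degree of $V$ is $d=d_1\cdots d_k$, and $-K_V$ is the hyperplane class $H$. "General" refers to a nonempty Zariski open set of tuples of equations.

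The variety $V$ is *birationally superrigid* if every mobile linear system $\Sigma\subset|nH|$ and every exceptional prime divisor $E$ over $V$, with discrepancy $a(E)$, satisfy
$$\operatorname{ord}_E\Sigma\le n\,a(E). \tag{1}$$
This gives the equality $c_{\rm virt}(\Sigma)=c(\Sigma,V)=n$ used as the definition in [P2]. Indeed, on any smooth model $V'\to V$ the strict transform satisfies $\Sigma'+nK_{V'}\sim\sum_E(n\,a(E)-\operatorname{ord}_E\Sigma)E\ge0$. By the Noether–Fano inequality, (1) also implies that every birational map from $V$ to a Mori fibre space is an isomorphism.

**Theorem A** (Pukhlikov [P2, Theorem 1]). *If $M\ge7$, $M\ge k+3$ and $d_k\ge4$, then a general $V$ is birationally superrigid.*

**Theorem B.** *Theorem A holds without the hypothesis $M\ge k+3$.*

Since $M-k=\sum(d_i-2)$, the additional types in Theorem B are exactly $(2,\dots,2,4)$.

### Previous results

Pukhlikov proved superrigidity of a general $V$ for $M\ge 2k+1$ in [P1], and Theorem A in [P2]. In [P3] he treated intersections of quadrics and at least two cubics with $M\ge12$. Zhuang [Z] proved that every smooth $V$ with $M\ge10k$ is superrigid. The series $(2,\dots,2,4)$ is listed as open in [P2], [P3] and [EP].

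The only proof of Theorem A that we know of is the one in [P2]. It relies on four tools from earlier papers:

1. the $8n^2$-inequality, which rests on the Shokurov–Kollár connectedness principle and whose first proofs had a gap [P2, Remark 1];
2. a multiplicity bound along subvarieties of dimension at least $k$, for centres of codimension three;
3. the theory of good sequences and associated subvarieties, for two genericity conditions;
4. the hypertangent estimate of [P1].

### What is new

We dispense with the first three tools, and we prove directly what we need of the fourth.

The new point is that, on a general $V$, the intersection of $V$ with *each* of its embedded tangent spaces is integral. For $M\ge 2k+1$ this follows from the Lefschetz theorem, which is the reason for that hypothesis in [P1] (see also [EP, Lemma 1.2]). We obtain it in the whole range by counting minimal linearly dependent sets of points on a curve. The same count yields Pukhlikov's regularity condition in a few lines.

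The hypertangent calculation in §2 is Pukhlikov's [P1], in streamlined form. The idea of sorting curves by their linear span comes from [P1]; see also Tseng [T]. Lemma 3(a) is the first estimate of [P2, Proposition 1], with a new proof. Sections 2–4 prove Theorem A. Section 5 is needed only for Theorem B.

### Standard facts used

For a tuple $p=(p_1,\dots,p_r)$ of forms on a projective space, let $Z(p)$ be its zero scheme. Let $\operatorname{Sing}(p)$ be the set of points of $Z(p)$ where the gradients of the $p_i$ are linearly dependent.

**(F1)** *The $4n^2$-inequality* [P4, Chapter 2], which goes back to Iskovskikh and Manin. Suppose that (1) fails, and let $B\subset V$ be the centre of $E$. Then $\operatorname{mult}_B\Sigma>n$. If $\operatorname{codim}B\ge3$, then $\operatorname{mult}_B(D_1\cdot D_2)>4n^2$ for general $D_1,D_2\in\Sigma$.

**(F2)** *Lefschetz.* For $M\ge5$ we have $\operatorname{Pic}V=\mathbb ZH$ and $H^4(V,\mathbb Z)=\mathbb ZH^2$. So every subvariety of codimension two has degree at least $d$.

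**(F3)** *Multiplicities* [F, §12.4]. On a smooth variety, if an effective divisor $D$ does not contain the subvariety $Y$, then $\operatorname{mult}_o(Y\cdot D)\ge\operatorname{mult}_oY\cdot\operatorname{mult}_oD$. If the initial forms of some functions at $o$ form a regular sequence, then the multiplicity of their zero scheme at $o$ is the product of their orders.

**(F4)** If $p$ is an $r$-tuple of forms on $\mathbb P^e$ with $e-r\ge2$ and $\dim\operatorname{Sing}(p)\le e-r-2$, then $Z(p)$ is normal and integral of dimension $e-r$. Indeed, it is a complete intersection, hence connected, and it is normal by Serre's criterion.

From now on we assume $M\ge7$ and $d_k\ge4$, so that $M\ge k+2$. We put $N=M-1$.

## 2. Two conditions that imply superrigidity

Let $o\in V$. In affine coordinates centred at $o$, write the equations of $V$ as
$$f_i=q_{i,1}+\dots+q_{i,d_i},$$
with $q_{i,j}$ homogeneous of degree $j$. Let $T=\{q_{1,1}=\dots=q_{k,1}=0\}\cong\mathbb C^M$ be the tangent space. Its closure $\overline T\cong\mathbb P^M$ has hyperplane at infinity $\mathbb P(T)\cong\mathbb P^N$. Consider two conditions.

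**(R)** The $N$ forms $q_{i,j}|_T$ with $j\ge2$ and $(i,j)\ne(k,d_k)$ have finitely many common zeros in $\mathbb P(T)$.

**(I)** The scheme $W=V\cap\overline T$ is integral of dimension $M-k$.

Condition (R) is Pukhlikov's regularity condition. It implies that any $c$ of these forms cut out a cone of codimension $c$ in $T$.

**Proposition 1.** *If (R) and (I) hold at every point of $V$, then $V$ is birationally superrigid.*

*Proof.* Fix $o\in V$. For an irreducible subvariety $Y\subset V$ put $\rho(Y)=\operatorname{mult}_oY/\deg Y\le1$. Let $\rho_c$ be the supremum of $\rho(Y)$ over all $Y$ of codimension $c$. We first show that $\rho_2\le4/d$.

List the $M$ pairs $(i,j)$ with $1\le j<d_i$ in order of nondecreasing $j$, ending with $(k,d_k-1)$. If $(i,j)$ is the $s$-th pair, put
$$h_s=q_{i,1}+\dots+q_{i,j},\qquad p_s=q_{i,j+1}|_T,\qquad \beta_s=\frac{j+1}{j}.$$
The forms in (R) are $p_1,\dots,p_{M-1}$. The sequence $\beta_s$ is nonincreasing, and
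$$\beta_1=\dots=\beta_k=2,\qquad\beta_{k+1}=\tfrac32,\qquad\beta_M\le\tfrac43,\qquad\beta_1\cdots\beta_M=d.$$
On $V$ we have $h_s=-(q_{i,j+1}+\dots+q_{i,d_i})$. So $h_s$ is a section of $\mathcal O_V(j)$ vanishing to order at least $j+1$ at $o$.

Let $Y\ni o$ be irreducible of codimension $c\le M-2$. If $h_s|_Y\ne0$, its divisor on $Y$ has degree $j\deg Y$. By (F3) it has multiplicity at least $(j+1)\operatorname{mult}_oY$ at $o$. Hence
$$h_s|_Y\ne0\quad\Longrightarrow\quad\rho(Y)\le\rho_{c+1}/\beta_s. \tag{2}$$
If $h_s|_Y=0$, then $p_s$ vanishes on the tangent cone of $Y$ at $o$, which has codimension $c$ in $T$. By (R) this cannot happen for all $s\le c+1$. Therefore
$$\rho_c\le\rho_{c+1}/\beta_{c+1}\qquad(c\le M-2). \tag{3}$$
Descending from $\rho_{M-1}\le1$, we obtain
$$\rho_{k+1}\le\frac1{\beta_{k+2}\cdots\beta_{M-1}}=\frac{\beta_1\cdots\beta_{k+1}\,\beta_M}{d}\le\frac{2^{k+1}}d .$$

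In codimension $k$, condition (I) improves on (3). If $Y\ne W$, then one of the linear forms $h_1,\dots,h_k$ is nonzero on $Y$, and (2) gives $\rho(Y)\le2^k/d$. The variety $W$ itself has degree $d$. Its equations in $T$ have initial forms $p_1,\dots,p_k$, so $\operatorname{mult}_oW=2^k$ by (R) and (F3). Thus $\rho_k\le2^k/d$. Applying (3) another $k-2$ times gives $\rho_2\le4/d$.

Now suppose that (1) fails for a divisor with centre $B$. For general $D_1,D_2\in\Sigma$ the cycle $D_1\cdot D_2$ has degree $n^2d$. By what we have shown, its multiplicity at every point is at most $4n^2$. So (F1) forces $\operatorname{codim}B=2$ and $\operatorname{mult}_B\Sigma>n$. Then $B$ occurs in $D_1\cdot D_2$ with coefficient greater than $n^2$, so $\deg B<d$. This contradicts (F2). ∎

## 3. Counting with circuits

For $3\le m\le N+2$, a *circuit* is an $m$-tuple $x=(x_1,\dots,x_m)$ of linearly dependent points of $\mathbb P^N$, any $m-1$ of which are independent. In suitable homogeneous coordinates $y_1,\dots,y_{N+1}$, with standard basis $e_i$, we have
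$$x_1=e_1,\quad\dots,\quad x_{m-1}=e_{m-1},\qquad x_m=e_1+\dots+e_{m-1}. \tag{4}$$
We use three properties of circuits.

- They form a variety $C_m$ of dimension $(m-1)N+(m-2)$.
- A circuit imposes $m$ independent conditions on forms of any degree $e\ge2$. To see this, evaluate $y_1^e,\dots,y_{m-1}^e$ and $y_1^{e-1}y_2$ at the points (4).
- If an irreducible curve $S$ spans a $\mathbb P^{m-2}$, then $m$ general points of $S$ form a circuit. We call this a *general circuit of $S$*.

**Lemma 2.** *Let $\mathcal L$ be a vector space. For each $m$, let $I_m\subset\mathcal L\times C_m$ be a constructible set whose fibre over every circuit has codimension at least $mN$ in $\mathcal L$. Call $p\in\mathcal L$ bad if there is an irreducible curve whose general circuits $x$ satisfy $(p,x)\in I_m$. Then the bad $p$ lie in a closed set of codimension at least $N+2$.*

*Proof.* We have
$$\dim I_m\le\dim\mathcal L-mN+\dim C_m=\dim\mathcal L-(N+2)+m .$$
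Over a bad $p$, the fibre of $I_m\to\mathcal L$ has dimension at least $m$ for some $m$. ∎

**Lemma 3.** *Let $N\ge 6$, and let $\mathcal L$ be the space of $r$-tuples of forms of prescribed degrees $\ge2$ on $\mathbb P^N$.*

*(a) If $r=N$, the tuples $p$ with $Z(p)$ infinite have codimension at least $N+2$.*

*(b) If $r=N-2$, the tuples $p$ with $\operatorname{Sing}(p)$ infinite have codimension at least $N+2$.*

*Proof.* (a) Vanishing on a circuit imposes $mN$ independent conditions on $p$. Apply Lemma 2.

(b) It suffices to consider irreducible curves $S\subset\operatorname{Sing}(p)$ that meet a fixed standard affine chart. Regard the $p_i$ as polynomials on this chart. Linear algebra over $\mathbb C(S)$ gives a rational map $\lambda\colon S\dashrightarrow\mathbb P^{r-1}$ whose values are linear relations among the gradients. This map is either constant or takes distinct values at general points. So a general circuit of $S$ satisfies
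$$p(x_i)=0,\qquad\nabla(\lambda_i\cdot p)(x_i)=0\qquad(1\le i\le m) \tag{5}$$
for some $\lambda_1,\dots,\lambda_m\in\mathbb P^{r-1}$ that are pairwise distinct or all equal. By Lemma 2, it is enough to fix a circuit in the chart and show that the $p$ admitting such $\lambda_i$ have codimension at least $mN$.

For fixed $\lambda_i$, the conditions (5) are linear in $p$. To bound their rank from below, we may restrict them to tuples of polynomials of degree at most 2. Homogenize such a tuple and write it in the coordinates (4) as
$$Q=\sum_{i\le j}a_{ij}\,y_iy_j,\qquad a_{ij}\in\mathbb C^r .$$
By Euler's formula, (5) says that $Q$ and all partial derivatives of $\lambda_i\cdot Q$ vanish at $x_i$.

*Case 1: the $\lambda_i$ are pairwise distinct.* The conditions include the following three groups.

- The equations $Q(x_i)=0$ determine $a_{11},\dots,a_{m-1,m-1}$ and $a_{12}$ in terms of the other coefficients. This gives $mr$ conditions.
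- Each of the remaining $m(m-3)/2$ vectors $a_{ij}$ with $i<j<m$ satisfies $\lambda_i\cdot a_{ij}=\lambda_j\cdot a_{ij}=0$. This gives $m(m-3)$ conditions.
- For each $l$ with $m\le l\le N+1$, we have $\lambda_i\cdot a_{il}=0$ for $i<m$, and $\lambda_m\cdot\sum_{i<m}a_{il}=0$. These $m$ equations are independent because $\lambda_m\ne\lambda_1$ in $\mathbb P^{r-1}$. This gives $m(N+2-m)$ conditions.

The last two groups involve disjoint sets of coefficients, none of which is among those determined by the first group. So the rank is at least $m(N+r-1)$. The $\lambda_i$ depend on $m(r-1)$ parameters, which leaves codimension at least $mN$.

*Case 2: all the $\lambda_i$ equal $\lambda$.* Put $s=m-1$, and choose a basis of $\mathbb C^r$ in which $\lambda\cdot Q$ is the first component of $Q$. This quadric is singular at $e_1,\dots,e_s$, so it does not involve $y_1,\dots,y_s$. That is $s(N+1)-\binom s2$ conditions. The other components vanish on the circuit, which is $m(r-1)$ further conditions. Subtracting $r-1$ parameters for $\lambda$ leaves codimension at least
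$$sN+\Big[s(N-2)-\binom s2\Big].$$
The bracket is concave in $s$. At the endpoints $s=2$ and $s=N+1$ it equals $2N-5$ and $(N+1)(N-4)/2$. Both are at least $N$, since $N\ge6$. So the codimension is at least $sN+N=mN$. ∎

## 4. Proof of Theorem A

By Proposition 1, it suffices to show that a general $V$ satisfies (R) and (I) at every point. We may treat the standard affine charts of $\mathbb P^{M+k}$ one at a time, centring the coordinates at $o$ by translation.

The pairs $(f,o)$, where $f$ defines a smooth $V$ and $o\in V$ lies in the chart, form a family of relative dimension $M$ over the space of equations. The pairs violating (R) or (I) form a constructible subset. If it has codimension at least $M+1=N+2$, then it does not dominate the space of equations, and we are done.

We check this codimension with $o$ and the linear parts $q_{i,1}$ fixed. The $q_{i,j}|_T$ with $j\ge2$ are then arbitrary forms on $\mathbb P(T)=\mathbb P^N$.

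Condition (R) fails in codimension at least $N+2$, by Lemma 3(a).

For (I) we use the hypothesis $M\ge k+3$, that is, $k\le N-2$. Let $g$ be the $k$-tuple of homogeneous equations of $W$ in $\overline T$. Its restriction to the hyperplane $\mathbb P(T)$ is
$$g^\infty=(q_{1,d_1}|_T,\dots,q_{k,d_k}|_T).$$
Suppose that (I) fails. By (F4), $\dim\operatorname{Sing}(g)\ge M-k-1$. Let $w$ be *any* tuple of $N-2-k$ quadratic forms on $\mathbb P(T)$. Then
$$\operatorname{Sing}(g^\infty,w)\supset\operatorname{Sing}(g)\cap\mathbb P(T)\cap Z(w),$$
and the right side has dimension at least
$$(M-k-1)-1-(N-2-k)=1 .$$
So $(g^\infty,w)$ lies in the locus of Lemma 3(b) for every $w$. Hence $g^\infty$ lies in a set of codimension at least $N+2$. This proves Theorem A. ∎

## 5. Proof of Theorem B

It remains to treat the type $(2,\dots,2,4)$, for which $k=N-1$. The hypothesis $M\ge k+3$ was used only to show that (I) fails in codimension at least $N+2$. We prove this again, with $o$ and $T$ fixed as in §4.

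Let $q$ be the tuple of the $N-2$ quadrics $q_{i,2}|_T$ with $i<k$, and put $u_j=q_{k,j}|_T$ for $j=2,3,4$. By Lemma 3, we may assume that $Z(q,u_2,u_3)$ and $\operatorname{Sing}(q)$ are finite. Then $X=Z(q)\subset\mathbb P^N$ is a normal integral surface by (F4), and $u_2|_X\ne0$.

Let $t$ be the homogenizing coordinate on $\overline T$. In the cone over $X$ with vertex $o$, the scheme $W$ is given by
$$u_2t^2+u_3t+u_4=0 .$$
So $W$ is a complete intersection surface containing only finitely many lines through $o$. Each of its components therefore dominates $X$ under projection from $o$.

Put $\delta=u_3^2-4u_2u_4$. If $\delta$, dehomogenized, is not a square in $\mathbb C(X)$, then the generic fibre of this projection is the spectrum of a field. In that case $W$ is irreducible and generically reduced. Being a complete intersection, it is integral.

Suppose instead that $\delta$ is a square, possibly zero. Then $\delta|_X$ vanishes to order at least two along some irreducible curve $S\subset X$. The form $u_2$ does not vanish identically on $S$, since otherwise $S\subset Z(q,u_2,u_3)$. So each point $x_i$ of a general circuit of $S$ satisfies:

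- $x_i\in Z(q)\setminus\operatorname{Sing}(q)$ and $u_2(x_i)\ne0$;
- the restrictions of $u_4$ and $u_3^2/(4u_2)$ to $Z(q)$ have the same 1-jet at $x_i$.

Fix a circuit, in the form (4), and count these conditions on $(q,u_2,u_3,u_4)$. The first imposes $m(N-2)$ conditions on $q$. Now fix $q,u_2,u_3$ satisfying it. The monomials $y_i^3y_j$ show that a quartic can have arbitrary 1-jets at $e_1,\dots,e_{m-1}$. A 1-jet on a smooth surface has three coefficients, so the second condition imposes at least $3(m-1)\ge2m$ independent conditions on $u_4$.

The total is at least $mN$. By Lemma 2, condition (I) fails in codimension at least $N+2$. ∎
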